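\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{mathtools,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\0}{\boldsymbol{0}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\norm}[1]{\lVert{#1}\rVert}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A Counting Proof of the Critical Threshold Bound for Simple Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pashkovich used convex optimization to bound the critical threshold value of a simple game with $n$ players by $n/4$. We prove this bound with one exchange and one double count, and we obtain its fractional strengthening by counting as well. For odd $n$ our argument improves the bound to $(n^2-1)/(4n)$, the exact value conjectured by Freixas and Kurz.
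\end{abstract}

\section{Introduction}

Consider a set $N$ of $n$ players, whose subsets are called \emph{coalitions}. A \emph{simple game} on $N$ divides the coalitions into a collection $\W$ of \emph{winning} ones and a collection $\Lo$ of \emph{losing} ones, so that $N$ wins, $\varnothing$ loses, and every superset of a winning coalition wins. For $p\in\R^N$ and $C\subseteq N$ we write $p(C):=\sum_{k\in C}p_k$. The game is a \emph{weighted voting game} if, for some $p\geq\0$, the winning coalitions are exactly those with $p(C)\geq 1$.

In general, weights that give every winning coalition at least $1$ may have to give some losing coalition much more.

\begin{ex}\label{example}
Split $N$ into nonempty sets $A$ and $B$, and let a coalition win if it meets both. Suppose that $p_a+p_b\geq 1$ for all $a\in A$ and $b\in B$. Averaging gives $p(A)/|A|+p(B)/|B|\geq 1$. So one of the losing coalitions $A$, $B$ has weight at least $|A||B|/n$, which is $\lfloor n^2/4\rfloor/n$ when $|A|=\lfloor n/2\rfloor$.
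\end{ex}

Gvozdeva, Hemaspaandra and Slinko~\cite{GHS13} measured this effect by the \emph{critical threshold value}
\[
\alpha:=\min_{p\in Q(\W)}\max_{L\in\Lo}p(L)\,,
\]
where
\[
Q(\W):=\{p\in\R^N\,:\,p\geq\0,\ p(W)\geq 1\text{ for all }W\in\W\}\,.
\]
Weighted voting games are the games with $\alpha<1$. Freixas and Kurz~\cite{FK14} showed that $\alpha$ can reach the value in Example~\ref{example}, and proposed that it is never larger.\footnote{They work with $\max\{\alpha,1\}$, which makes no difference to the conjecture for $n\geq 4$.}

\begin{conj}[Freixas and Kurz]\label{conj}
Every simple game with $n$ players satisfies $\alpha\leq\lfloor n^2/4\rfloor/n$. In particular, $\alpha\leq n/4$.
\end{conj}

The upper bounds $n/3$ and $2n/7$ were obtained in~\cite{FK14} and~\cite{HKKP18}, respectively. Pashkovich~\cite{P18} then proved $\alpha\leq n/4$, building on ideas of Abdi, Cornu\'ejols and Lee~\cite{ACL19}. His proof, which also appears in~\cite{HKKPP20}, is the simplest earlier one that we know. It expresses $\alpha$ through the covers of $\W$, relaxes the covers to $Q(\W)$, takes the point $p^\star$ of $Q(\W)$ nearest to the origin, and applies the first-order optimality condition at $p^\star$. For odd $n$, to our knowledge, the sharper bound was known only for special classes, such as games whose minimal winning coalitions are pairs (a result of Hof, reported in~\cite{HKKP18}).

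Our proof chooses an extremal finite list of coalitions, exchanges one member, and counts. It needs no lemma, and no convexity, compactness, differentiation or duality. The saving is in prerequisites rather than in the number of lines, since we end by letting a parameter tend to infinity. We also recover the statement of~\cite{P18} about $p^\star$ itself, although for that statement the original route is shorter.

The idea of optimizing a quadratic quantity, and the use of $x(1-x)\leq 1/4$, come from~\cite{P18}. Our two extremal problems can be viewed as discrete relatives of the quadratic programs used there. The exchange step is the usual one from local search, and the first double count is the one behind Plotkin's bound for binary codes~\cite{Plotkin60}.

\section{Proof}

We begin with the bound $n/4$. The weight of a player will be the frequency with which that player is absent from a well spread list of losing coalitions.

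\begin{thm}[Pashkovich~\cite{P18}]\label{thm_main}
Every simple game with $n$ players satisfies $\alpha\leq n/4$.
\end{thm}

\begin{proof}
Fix $m\geq 2$. Choose losing coalitions $L_1,\ldots,L_m$, with repetitions allowed, that maximize $\sum_{i<j}|L_i\cup L_j|$. Let $p_k$ be the fraction of them that miss player $k$, so that $p(C)=\frac1m\sum_i|C\setminus L_i|$ for every coalition $C$. No $L_i$ contains a winning coalition, hence $p\in Q(\W)$.

Let $L$ be losing. Exchanging $L_j$ for $L$ cannot increase the maximized sum. Since $|C\cup L_i|=|L_i|+|C\setminus L_i|$, this means that
\begin{equation}\label{eq_exchange}
\sum_{i:\,i\neq j}|L\setminus L_i|\leq\sum_{i:\,i\neq j}|L_j\setminus L_i|\,.
\end{equation}
Add these inequalities over $j$. On the left, each term occurs $m-1$ times. On the right, player $k$ is counted once for each pair $(i,j)$ with $k\notin L_i$ and $k\in L_j$. Therefore
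\begin{equation}\label{eq_count}
m(m-1)\,p(L)\leq m^2\sum_{k\in N}p_k(1-p_k)\leq m^2\,\frac n4\,.
\end{equation}
So $\alpha\leq\frac{m}{m-1}\cdot\frac n4$ for every $m\geq 2$, and the theorem follows.
\end{proof}

In~\cite{P18}, Theorem~\ref{thm_main} is deduced from the stronger statement below, by taking for $q$ the characteristic vector of the complement of a losing coalition. To get this statement we count winning coalitions instead; the proof is independent of the one above. We write $\ip{\cdot}{\cdot}$ for the scalar product and $\1$ for the all-ones vector.

\begin{thm}[Pashkovich~\cite{P18}]\label{thm_strong}
Every simple game with $n$ players satisfies
\[
\min_{p\in Q(\W)}\max_{q\in Q(\W)}\ip{p}{\1-q}\leq n/4\,.
\]
Moreover, if $p^\star$ has the least Euclidean norm in $Q(\W)$, then $\ip{p^\star}{\1-q}\leq n/4$ for all $q\in Q(\W)$.
\end{thm}

\begin{proof}
Fix an integer $t\geq 1$. Give a list $W_1,\ldots,W_m$ of winning coalitions, of any length and with repetitions allowed, the score $tm-\sum_{i<j}|W_i\cap W_j|$. Let $d_k$ be the number of its members that contain player $k$. Appending a winning coalition $W$, or deleting $W_j$, changes the score by
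\[
t-d(W)\qquad\text{or}\qquad\sum_{k\in W_j}(d_k-1)-t\,,
\]
respectively. A list with some $d_k>t+1$ is thus improved by a deletion. Only finitely many lists remain, because winning coalitions are nonempty. So we may take a list of highest score, and it has $d_k\leq t+1$ for all $k$.

Appending does not help, so $p:=d/t$ lies in $Q(\W)$. Deleting does not help either, and adding over $j$ gives $\sum_k d_k(d_k-1)\leq tm$. Hence every $q\in Q(\W)$ satisfies
\begin{equation}\label{eq_winning}
\ip{p}{q}=\frac1t\sum_{j=1}^m q(W_j)\geq\frac mt\geq\sum_{k\in N}p_k\Bigl(p_k-\frac1t\Bigr)\,,
\end{equation}
and consequently
\begin{equation}\label{eq_bound}
\ip{p}{\1-q}\leq\sum_{k\in N}p_k\Bigl(1+\frac1t-p_k\Bigr)\leq\frac n4\Bigl(1+\frac1t\Bigr)^2.
\end{equation}
Letting $t\to\infty$ proves the first assertion.

For the second, use $\norm{p^\star}_2\leq\norm{p}_2$, then \eqref{eq_winning} with $q=p^\star$, and then $p_k\leq 2$:
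\[
\norm{p-p^\star}_2^2\leq 2\norm{p}_2^2-2\ip{p}{p^\star}\leq 2p(N)/t\leq 4n/t\,.
\]
Thus $p\to p^\star$ as $t\to\infty$, and we pass to the limit in \eqref{eq_bound} for each fixed $q$.
\end{proof}

\begin{rem}
If one is willing to quote the minimax theorem~\cite{vN28}, the first assertion has a one-line proof. That theorem allows us to interchange $\min$ and $\max$ for a function on a product of two nonempty polytopes that is affine in each argument. Lowering the entries of $q$ that exceed $1$ to $1$ keeps $q$ in $Q(\W)$ and does not decrease $\ip{p}{\1-q}$. So it suffices to let $p$ and $q$ range over $Q(\W)\cap[0,1]^N$, where
\[
\min_p\max_q\ip{p}{\1-q}=\max_q\min_p\ip{p}{\1-q}\leq\max_q\ip{q}{\1-q}\leq n/4\,.
\]
\end{rem}

We close this section with tightness. By Example~\ref{example}, Theorem~\ref{thm_main} is best possible for even $n$. For odd $n$, a second look at its proof gives the rest of Conjecture~\ref{conj}, which is tight by the same example.

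\begin{thm}\label{thm_odd}
Every simple game with an odd number $n$ of players satisfies $\alpha\leq(n^2-1)/(4n)$.
\end{thm}

\begin{proof}
Let $m\geq 2n$. Take $L_1,\ldots,L_m$ and $p$ as in the proof of Theorem~\ref{thm_main}, and put $\delta:=p-\frac12\1$. We claim that $\norm{\delta}_1\geq\frac12-\frac nm$.

If all $L_i$ have the same size, then $p(N)$ is an integer. Since $n$ is odd, $\norm{\delta}_1\geq|p(N)-n/2|\geq\frac12$. Otherwise $|L_h|>|L_j|$ for some $h$ and $j$. For $L=L_h$, inequality \eqref{eq_exchange} reads $m\,p(L_h)-|L_h\setminus L_j|\leq m\,p(L_j)$, and so
\[
\frac nm\geq p(L_h)-p(L_j)=\frac{|L_h|-|L_j|}{2}+\delta(L_h\setminus L_j)-\delta(L_j\setminus L_h)\geq\frac12-\norm{\delta}_1\,.
\]
This proves the claim. We have $p_k(1-p_k)=\frac14-\delta_k^2$ and, by the Cauchy--Schwarz inequality, $\norm{\delta}_2^2\geq\norm{\delta}_1^2/n$. Hence \eqref{eq_count} yields
\[
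\alpha\leq\frac{m}{m-1}\left(\frac n4-\frac1n\Bigl(\frac12-\frac nm\Bigr)^2\right),
\]
and the right-hand side tends to $(n^2-1)/(4n)$ as $m\to\infty$.
\end{proof}

\section{Open Questions}

A simple game is \emph{complete} if its players can be numbered $1,\ldots,n$ so that a winning coalition keeps winning when a member is replaced by a non-member with a smaller number. For such games Freixas and Kurz~\cite{FK14} gave examples with $\alpha=\Omega(\sqrt n)$ and conjectured that $\alpha=O(\sqrt n)$. This is listed as open in~\cite{P18} and~\cite{HKKPP20}, and the bound $\sqrt n\ln n$ is proved in~\cite{HKKP18}.

A variant of the weights in~\cite{HKKP18} removes the logarithm. Let $h$ be the largest number such that $\{h,\ldots,n\}$ contains a winning coalition $W_0$ with at most $\sqrt n$ players, and let $h=0$ if there is none. Give weight $1$ to the players $1,\ldots,h$ and weight $1/\sqrt n$ to the others. A winning coalition either meets $\{1,\ldots,h\}$ or has more than $\sqrt n$ players, so its weight is at least $1$. If $h\geq 1$, then any $|W_0|$ players from $\{1,\ldots,h\}$ win, since they arise from $W_0$ by replacements of the above kind. So a losing coalition has fewer than $\sqrt n$ players in $\{1,\ldots,h\}$, and $\alpha\leq 2\sqrt n$.

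We do not know the best constant in this bound. Our arguments also leave open the question from~\cite{HKKPP20} of the optimal bounds for proper, strong and constant-sum games.

\end{document}
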